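\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The price of ratcheting and drawdown constraints on dividends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much dividend value can be lost when the dividend rate may never decrease (ratcheting), or may never fall below a fraction $a$ of its running maximum (drawdown). The surplus is an arbitrary spectrally negative L\'evy process. Waiting for one surplus level and then paying one constant rate always retains the fraction $1-1/e$ of the value of de Finetti's barrier strategy. In the class of models where that barrier is optimal, which contains the Brownian model and all Cram\'er--Lundberg models with log-convex claim tails, the worst relative loss from ratcheting is therefore at most $1/e$, and we show that it equals $1/e$. In the Brownian model the bound holds for every ceiling on the dividend rate. Under a drawdown constraint the worst relative loss in the same class is of exact order $\sqrt a$. Finally, for every spectrally negative L\'evy process, including those whose optimal strategy has several bands, ratcheting retains at least half of the unconstrained value.
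\end{abstract}

\section{Introduction and model}

Let the surplus of a company before dividends be a spectrally negative L\'evy process $X$ with $X_0=x\ge0$ and Laplace exponent
\[
\psi(\theta)=\mu_1\theta+\frac{\sigma^2}{2}\theta^2+\int_{(0,\infty)}\big(e^{-\theta z}-1+\theta zI_{z\le1}\big)\,\nu(dz).
\]
We only exclude processes with non-increasing paths. Brownian motion with drift and the Cram\'er--Lundberg model with any claim size distribution are special cases. For a discount rate $q>0$, the value function of de Finetti's problem \cite{defin} is
\[
V(x)=\sup_L\E\Big[\int_{[0,\tau]}e^{-qt}\,dL_t\Big].
\]
Here $L$ is an adapted non-decreasing process of cumulative dividends, no payment may exceed the available surplus, and $\tau$ is the first time at which $X-L$ is negative.

For $a\in(0,1]$, let $V_a(x)$ be the same supremum over the strategies $L_t=\int_0^tD_s\,ds$ whose rate $D\ge0$ is adapted, right-continuous and satisfies the \textit{drawdown constraint}
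\begin{equation}
D_t\ge a\,\sup_{s\le t}D_s. \label{dd}
\end{equation}
The case $a=1$ is \textit{ratcheting}. In the notation of Albrecher, Azcue and Muler \cite{AAM23}, $V_a(x)=V_a^\infty(x,0)$: there is no ceiling on the rate and no commitment at time $0$. A \textit{one-step strategy} pays nothing up to a stopping time, and from then on pays a constant rate chosen at that time. If $S(x)$ is the optimal value among these, then
\[
S\le V_1\le V_a\le V.
\]

Two questions on such constraints are singled out in \cite{AAM20}, where they are traced back to E.~Shiu in 2006: what is the optimal strategy, and how much efficiency is lost? The first has received much attention. Strategies with a single increase of the rate were studied by Albrecher, B\"auerle and Bladt \cite{ABB}. The value function was characterized as a viscosity solution in \cite{AAM20,AAM21} for ratcheting and in \cite{AAM23} for drawdown. For Brownian motion, optimal strategies were constructed by Guan and Xu \cite{GX} and by Guan, Fan and Xu \cite{GFX}. Variants with capital injections and with resets are treated in \cite{GX26} and \cite{RS}, and related consumption problems in \cite{dybvig,bayr}.

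For the second question the evidence has, to our knowledge, been numerical. The losses found in the examples of \cite{AAM20,AAM21,AAM23} are small, but they give no guarantee for other parameters or claim distributions. The bound of order $a$ in \cite[Sec.~3]{AAM23} has a constant that depends on the model and is proportional to the ceiling on the rate.

In this paper we answer the second question by bounds that do not depend on the model. Let $B$ be the value of de Finetti's barrier strategy, recalled in Section~\ref{basic}. We prove that for every $X$, $q$, $x$ and $a$,
\begin{equation}
S(x)\ge\Big(1-\frac1e\Big)B(x),\qquad S(x)\ge\frac12V(x),\qquad V_a(x)\ge(1-9\sqrt a)\,B(x). \label{three}
\end{equation}
One has $B=V$ for Brownian motion with drift and, by Loeffen \cite{Loeffen} and Loeffen and Renaud \cite{LR}, whenever the tail of $\nu$ is log-convex, as for exponential, hyperexponential and Pareto (Lomax) claims. Define the \textit{price} $\mathcal P(a)$ of the constraint as the supremum of the relative loss $1-V_a(x)/V(x)$ over all $x>0$ and all models $(X,q)$ with $B=V$. We obtain
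\begin{equation}
\mathcal P(1)=\frac1e\qquad\text{and}\qquad\frac{\sqrt a}{10}\le\mathcal P(a)\le9\sqrt a. \label{price}
\end{equation}
So in these models ratcheting can cost almost $37\%$ of the value, and it never costs more.

Section~\ref{det} treats a deterministic surplus and derives the lower bounds in \eqref{price}. Section~\ref{basic} collects basic results. In Section~\ref{noise} we show that the optimality of a barrier limits the size of the fluctuations of $X$, which is the main step. Section~\ref{ratch} deduces the first inequality in \eqref{three} and extends it, for the Brownian model of \cite{AAM21,AAM23}, to every ceiling on the rate. The other two inequalities are proved in Sections~\ref{bands} and~\ref{draw}. Section~\ref{concl} concludes, and Section~\ref{app} lists the values of a few elementary functions used in Section~\ref{ratch}. Throughout, $\kappa=1-1/e=0.6321\ldots$

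\section{The deterministic case}\label{det}

As in \cite[Sec.~2]{AAM23}, much can be learned from a surplus without noise. Let $X_t=x+t$ and $q=1$, so that $V(x)=x+1$.

\begin{proposition}\label{pdet}
In this model $V_1(x)\ge\kappa V(x)$, with equality at $x=1/(e-2)$. Moreover, $V(x)-V_a(x)\ge e^{-\sqrt{2a}}$ at $x=\sqrt{2/a}$.
\end{proposition}

\pf If $D$ is non-decreasing and there is no ruin before time $t$, Chebyshev's integral inequality gives
\[
\int_0^te^{-s}D_s\,ds\le\frac{1-e^{-t}}{t}\int_0^tD_s\,ds\le\Big(1+\frac xt\Big)(1-e^{-t}).
\]
The constant rate $1+x/t$ attains this bound, so $V_1(x)$ is its supremum over $t$. At $t=1$ the bound equals $\kappa(x+1)$. Its derivative in $t$ has the sign of the decreasing function $1-x(e^t-1-t)/t^2$. Hence $t=1$ is the maximizer when $x=1/(e-2)$.

Now let $x=\sqrt{2/a}$ and $s=\sqrt{2a}$, and let $U$ be the controlled surplus of a strategy satisfying \eqref{dd}. Integration by parts shows that its value falls short of $x+1$ by at least
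\[
e^{-\tau}+\int_0^\tau e^{-t}U_t\,dt .
\]
If $\tau\le s$ we are done. Otherwise put $C=\max\{1/a,\sup_{t\le s}D_t\}$ and $r=aC\ge1$. We have $U_t\ge x-Ct$ on $[0,s]$ and $x/C\le s$, so the integral over $[0,s]$ is at least $e^{-s}x^2/(2C)=e^{-s}/r$. This settles the case $r=1$. If $r>1$, then $D\ge r$ after time $s$, so $\tau<\infty$ and $U_t\ge(r-1)(\tau-t)$ on $[s,\tau]$. With $T=\tau-s$, the remaining terms are at least
\[
e^{-s}\big(re^{-T}+(r-1)(T-1)\big)\ge e^{-s}(r-1)\log\frac r{r-1}\ge e^{-s}\Big(1-\frac1r\Big).
\]
Adding the two contributions gives the result.\eop

\begin{proposition}\label{sharp}
Within the Brownian models, and also within the Cram\'er--Lundberg models with exponential claims,
\[
\sup\Big(1-\frac{V_1(x)}{V(x)}\Big)\ge\frac1e,\qquad
\sup\Big(1-\frac{V_a(x)}{V(x)}\Big)\ge\frac{\sqrt a\,e^{-\sqrt{2a}}}{\sqrt2+\sqrt a}\ge\frac{\sqrt a}{10}.
\]
\end{proposition}

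\pf Take $q=1$ and one of the two values of $x$ in Proposition~\ref{pdet}; both exceed $1$. With premium rate $1$ and claim intensity $\lambda$ we have $X_t\le x+t$, so $V_a(x)$ is at most its deterministic value. On the other hand $V(x)\ge x+1/(1+\lambda)$, and we let $\lambda\to0$.

If $X_t=x+t+\sigma Z_t$ with a standard Brownian motion $Z$, then $X_t\le(1+\sigma N)(x+t)$, where $N=\sup_t|Z_t|/(1+t)$ is integrable. On each path, $D/(1+\sigma N)$ is feasible in the deterministic model up to time $\tau$. So $V_a(x)$ is at most $1+\sigma\E N$ times its deterministic value. The explicit solution in \cite{asmtak} shows that $V(x)\to x+1$ as $\sigma\to0$.\eop

The rate that attains $\kappa$ in Proposition~\ref{pdet} is $x+1=qV(x)$, the interest on the unconstrained value. Noise lowers the value of such a constant rate. It also forces the unconstrained company to hold a reserve, and we have to compare these two effects.

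\section{Basic results}\label{basic}

Let $W$ be the $q$-scale function of $X$. It vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. We write $W'$ for its right derivative. We use the following facts from \cite{KKR,AKP,APP,CKS}.
\begin{itemize}
\item[(i)] $W$ is log-concave on $(0,\infty)$. If $\sigma>0$, then $W(0)=0$ and $W\in C^2(0,\infty)$.
\item[(ii)] The process $e^{-qt}W(X_t)$, stopped on leaving $[0,y]$, is a martingale. The expected discount factor for reaching $y\ge x$ before ruin is $W(x)/W(y)$.
\item[(iii)] Paying out everything above a barrier $b$ has value $B_b(x)=W(x)/W'(b)$ for $x\le b$, and $B_b(x)=v+x-b$ for $x\ge b$, where $v=W(b)/W'(b)$.
\item[(iv)] Let $\zeta$ be the minimum of the ruin time of this strategy, started at $b$, and an independent exponential time of rate $q$. Then $\E\zeta=vW(b)-\int_0^bW(y)\,dy$.
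\end{itemize}

De Finetti's barrier $b^*$ is the largest global minimizer of $W'$, and $B=B_{b^*}$. More generally, call $b\ge0$ a \textit{record level} if $W'(b)<\infty$ and $W'(b)\le W'(y)$ for all $y\in[0,b]$. Then $B_b'\ge1$, so $b\le v$. If $v>0$, we have for all $y\ge0$
\begin{equation}
\frac{W(y)}{W(b)}\le e^{(y-b)/v},\qquad\text{and}\qquad\frac{W(y)}{W(b)}\ge\frac{B(y)}v\quad\text{if }b=b^*. \label{Wb}
\end{equation}

For $r>0$, let $\mu_r$ be the mean drift of $X$ after all claims larger than $r$ have been removed, and put
\[
q_r=q+\nu((r,\infty)),\qquad g_\theta(z)=\frac{e^{\theta z}-1-\theta z}\theta,\qquad
\chi_r(\theta)=\frac{\sigma^2\theta}2+\int_{(0,r]}g_\theta(z)\,\nu(dz).
\]
Note that $\chi_r(\theta)/\theta$ is non-decreasing in $\theta$. In the Cram\'er--Lundberg model we also allow $r=0$, and $\mu_0$ is the premium rate. For any $r$, the discounted generator of $X$ is
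\[
\LL f(y)=\frac{\sigma^2}2f''(y)+\mu_rf'(y)-qf(y)+\int\big(f(y-z)-f(y)+zf'(y)I_{z\le r}\big)\,\nu(dz).
\]
Let $J_c(y)$ be the value of paying the constant rate $c$ from initial surplus $y$. The first lemma is Lundberg's martingale bound, with large claims counted as fatal.

\begin{lemma}\label{const}
If $\theta>0$ and $0<c\le q_r/\theta+\mu_r-\chi_r(\theta)$, then
\[
J_c(y)\ge\frac c{q_r}\big(1-e^{-\theta y}\big)\qquad\text{for all }y\ge0.
\]
In particular, $\sup_cJ_c(y)\ge y$.
\end{lemma}

\pf Let $U_t$ be $X_t-ct$ with the claims larger than $r$ removed, and let $\tau'$ be its ruin time. The removed claims arrive independently of $U$, so $J_c(y)\ge(c/q_r)(1-\E e^{-q_r\tau'})$. The condition on $c$ says that $e^{-q_rt-\theta U_t}$ is a supermartingale, whence $\E e^{-q_r\tau'}\le e^{-\theta y}$. For the last claim take the largest admissible $c$ and let $\theta\to0$.\eop

When $v>0$ we can choose the monetary unit so that $v=1$.

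\begin{lemma}\label{drift}
Let $b>0$ be a record level with $v=1$, and put $\Delta(z)=1-B_b(b-z)-z\ge0$ for $0<z\le b$. Then
\[
\mu_b-q_b\ge\int_{(0,b]}\Delta(z)\,\nu(dz).
\]
\end{lemma}

\pf If $\sigma>0$, this follows from $\LL W(b)=0$ and $W''(b)\le0$. If $\sigma=0$, let $\varphi(y)=e^{y-b}$ for $y\ge b-\eta$ and $\varphi=W/W(b)$ elsewhere. By \eqref{Wb}, $\varphi$ touches $W/W(b)$ from above at $b$, so (ii) and Dynkin's formula give $\LL\varphi(b)\ge0$. Let $\eta\to0$.\eop

\section{A bound on the fluctuations}\label{noise}

The term $\chi_b(\theta)$ in Lemma~\ref{const} is the cost of noise for a constant rate. We now bound it in terms of the reserve $b$. For $b,\theta>0$ put
\[
w=1-b,\qquad\rho=\frac3b,\qquad\Lambda=\frac\rho\theta,\qquad Y=\rho\Lambda w,\qquad k=\frac{2g_\theta(b)}{\theta b^2},\qquad\gamma=\frac{3+b}9,
\]
\[
H_1=90+86k-Y,\qquad H_2=\Big(865\,(\Lambda-1)\big(\rho w(1-1/\Lambda)-1\big)\Big)^{1/2}.
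\]

\begin{proposition}\label{key}
Let $b\in(0,0.55]$ be a record level with $v=1$, and suppose that
\begin{equation}
\Lambda>1,\qquad Y\ge45,\qquad H_1\le150\le H_2. \label{cond}
\end{equation}
Then $\chi_b(\theta')\le\mu_b-q_b+q_b\gamma b\,\theta'$ for all $\theta'\in(0,\theta]$.
\end{proposition}

\pf Since $\chi_b(\theta')\le(\theta'/\theta)\chi_b(\theta)$ and $\mu_b\ge q_b$, it is enough to treat $\theta'=\theta$. We integrate the equation for $W$ against an exponential weight and add a multiple of Lemma~\ref{drift}.

\textit{Step 1: an identity.} On $[0,b]$ write $dB_b(t)=dt+\xi(dt)$, where an atom $B_b(0)$ at $0$ is included in $\xi$. Since $b$ is a record level, $\xi$ is a non-negative measure. Its mass is $w$, and $\Delta(z)=\xi((b-z,b])$. With $\Xi(t)=\int_{(0,b]}(z-t)^+\nu(dz)$ we have
\[
\psi(s)-q=\frac{\sigma^2}2s^2+\mu_bs+s^2\int_0^\infty e^{-st}\,\Xi(t)\,dt-q_b+\int_{(b,\infty)}e^{-sz}\nu(dz).
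\]
Multiply by $1/(s(\psi(s)-q))$ and invert the Laplace transform. The last term contributes nothing on $[0,b]$, so
\[
\Gamma(y)=\frac{\sigma^2}2B_b'(y)+\mu_bB_b(y)+\int_{[0,y]}\Xi(y-t)\,dB_b(t)-q_b\int_0^yB_b(t)\,dt
\]
is constant on $(0,b]$. This holds first almost everywhere, and then everywhere by continuity.

Let $m(y)=e^{\rho y}-1$, and put
\[
\bar m=m(b)=e^3-1,\qquad M_0=\int_0^bm(y)\,dy=\frac{e^3-4}\rho,\qquad I=\int m\,d\xi,\qquad Q=I+w .
\]
As $m(0)=0$, we have $m(b)\Gamma(b)=\int_0^bm'(y)\Gamma(y)\,dy$. Integration by parts turns this into
\begin{equation}
\mu_b(I+M_0)-q_b\int_0^bm(y)B_b(y)\,dy=\frac{\sigma^2}2\rho Q+\int_{(0,b]}N(z)\,\nu(dz), \label{ident}
\end{equation}
where
\[
N(z)=\int_{[0,b]}\Big(\int_t^{(t+z)\wedge b}m(y)\,dy-z\,m(t)\Big)dB_b(t).
\]
Write $P(u)=e^u-1-u-u^2/2$. From $1-B_b(y)=b-y+\xi((y,b])$ and $\int_0^tm\le m(t)/\rho$ we get
\[
\int_0^bm(y)\big(1-B_b(y)\big)dy\le\frac{P(3)}9b^2+\frac I\rho\le w+\frac I\rho ,
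\]
since $P(3)/9<1.3$ and $b\le0.55$. So the left-hand side of \eqref{ident} is at most
\begin{equation}
(\mu_b-q_b)(I+M_0)+q_bQ(1+1/\rho). \label{lhs}
\end{equation}

\textit{Step 2: an inequality for each claim size.} Put $\alpha_0=\Lambda w-M_0$ and
\[
\alpha=\Lambda Q-I-M_0=\alpha_0+(\Lambda-1)I .
\]
The condition $Y\ge45$ gives $\rho\alpha_0=Y-(e^3-4)>3\bar m/2$. In particular $\alpha\ge\alpha_0\ge M_0$. We claim that
\begin{equation}
N(z)+\alpha\Delta(z)\ge\Lambda Q\,g_\theta(z)\qquad\text{for }0<z\le b. \label{claim}
\end{equation}
Fix $z$, and write $u=\rho z\in(0,3]$, $\varepsilon=\Lambda g_\theta(z)$ and $\delta=g_\rho(z)-\varepsilon$. Then
\[
\rho\delta=P(u)-\Lambda^2P(u/\Lambda)\ge(1-1/\Lambda)P(u).
\]
The part $dt$ of $dB_b$ contributes $-\int_0^z(z-y)m(y)\,dy=-P(u)/\rho^2$ to $N(z)$. For the part $\xi$, the integrand in $N(z)$ equals $e^{\rho t}g_\rho(z)$ if $t\le b-z$, and is at least $-zm(t)$ otherwise. Let
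\[
\eta=\frac1{\bar m}\int_{(b-z,b]}m\,d\xi,\qquad\text{so that}\qquad\Delta(z)\ge\eta\quad\text{and}\quad\alpha\ge\alpha_0+(\Lambda-1)\bar m\eta .
\]
Using $Q=\int e^{\rho t}\xi(dt)$ and $g_\rho(z)\le M_0\le\alpha_0$, we find
\begin{align*}
N(z)+\alpha\Delta(z)-Q\varepsilon&\ge w\delta-\frac{P(u)}{\rho^2}-(z+\varepsilon)\bar m\eta+\big(\alpha-g_\rho(z)\big)\Delta(z)\\
&\ge w\delta-\frac{P(u)}{\rho^2}-A\eta+(\Lambda-1)\bar m\eta^2,
\end{align*}
where $A=\bar m(z+\varepsilon)+g_\rho(z)-\alpha_0$. Minimizing over $\eta\ge0$, we see that \eqref{claim} follows from
\begin{equation}
(\rho A^+)^2\le4\bar m(\Lambda-1)\big(\rho w(1-1/\Lambda)-1\big)P(u). \label{suff}
\end{equation}
Now
\[
\frac{\rho A}{u^2}=\frac{\bar mu-\rho\alpha_0}{u^2}+\bar m\,\frac{\rho\varepsilon}{u^2}+\frac{e^u-1-u}{u^2}.
\]
The first term increases on $(0,3]$ because $\rho\alpha_0>3\bar m/2$. The other two are power series in $u$ with positive coefficients. At $u=3$,
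\[
\rho A=\bar m(3+4.5k)+2(e^3-4)-Y\le H_1\le150 .
\]
Hence $\rho A^+\le150u^2/9$ on $(0,3]$. On the other hand $P(u)\ge0.14u^4$ there: the function $P(u)/u^4$ is convex, and at $u=2.7$ it has value $0.1417\ldots$ and derivative $0.0003\ldots$ Since $4\bar m\cdot0.14\cdot81>865$ and $H_2\ge150$, we obtain \eqref{suff}.

\textit{Step 3.} Add $\alpha$ times the inequality of Lemma~\ref{drift} to \eqref{ident}, and use \eqref{lhs}, \eqref{claim} and $\rho=\Lambda\theta$. This gives
\[
\Lambda Q\,\chi_b(\theta)\le\Lambda Q(\mu_b-q_b)+q_bQ(1+1/\rho).
\]
Finally, $Q>0$ and $(1+1/\rho)/\Lambda=\gamma b\theta$.\eop

\section{The price of ratcheting}\label{ratch}

\subsection{Unbounded dividend rates}

By (ii), waiting until the surplus reaches $x'\ge x$ and then paying the rate $c$ has value $J_c(x')W(x)/W(x')$.

\begin{proposition}\label{onestep}
Let $b$ be a record level with $v=1$. For every $x\ge0$ there are $x'\ge x$ and $c>0$ for which this value is at least $\kappa\min\{B_b(x),W(x)/W(b)\}$.
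\end{proposition}

\pf Suppose first that $b\ge0.55$. For $x\ge1$ we have $x\ge B_b(x)/1.45>\kappa B_b(x)$, so by Lemma~\ref{const} a large rate paid at once suffices. For $x<1$ take $x'=1$ and a large rate. This suffices because $W(b)/W(1)\ge e^{b-1}\ge e^{-0.45}>\kappa$ by \eqref{Wb}.

Now let $b<0.55$, and take $\theta$ from the row of the table in Section~\ref{app} whose interval contains $b$. If $b>0$, then \eqref{cond} holds. By Proposition~\ref{key} and Lemma~\ref{const}, for every $\theta'\in(0,\theta]$ the rate $c=q_b(1/\theta'+1-\gamma b\theta')$ satisfies
\begin{equation}
J_c(y)\ge f_{\theta'}(y):=\Big(\frac1{\theta'}+1-\gamma b\theta'\Big)\big(1-e^{-\theta'y}\big)\qquad\text{for all }y\ge0. \label{f}
\end{equation}
If $b=0$, then $W(0)>0$ and $W'(0)<\infty$. So $X$ is a Cram\'er--Lundberg process and $1=v=\mu_0/q_0$ (see \cite{KKR}), and \eqref{f} follows from Lemma~\ref{const} with $r=0$.

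Put $x_0=\theta^{-1}\log(1+\theta)$. In every row of the table $x_0>b$ and $x_0>0.4>\gamma$, and
\begin{equation}
F(b,\theta):=e^{b-x_0}f_\theta(x_0)=e^b(1+\theta)^{-1/\theta}\Big(1-\frac{\gamma b\theta^2}{1+\theta}\Big)>\kappa . \label{F}
\end{equation}
We distinguish three ranges of $x$.

(1) If $x\le x_0$, take $x'=x_0$ and $\theta'=\theta$. By \eqref{Wb} the value is at least $F(b,\theta)W(x)/W(b)$.

(2) If $x\ge\max\{x_0,1/\theta\}$, take $x'=x$ and $\theta'=1/x$. Since $x>\gamma$,
\[
f_{1/x}(x)=\kappa\,(x+1-\gamma b/x)\ge\kappa\,(x+1-b)=\kappa B_b(x).
\]

(3) If $x_0<x<1/\theta$, take $x'=x$ and $\theta'=\theta$. The function $f_\theta-\kappa B_b$ is concave on $[x_0,1/\theta]$. It is non-negative at $1/\theta$ by (2). It is non-negative at $x_0$ by \eqref{F}, because $e^{x_0-b}\ge B_b(x_0)$.\eop

\begin{theorem}\label{main}
For every spectrally negative L\'evy process, every $q>0$ and every $x\ge0$, there are a level $x'\ge x$ and a rate $c$ such that waiting for $x'$ and then paying $c$ has value at least $(1-1/e)B(x)$. Moreover $\mathcal P(1)=1/e$, and this price is approached both by Brownian models and by Cram\'er--Lundberg models with exponential claims.
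\end{theorem}

\pf Take $b=b^*$. If $v=0$, then $B(x)=x$ and Lemma~\ref{const} applies. Otherwise use Proposition~\ref{onestep}; by \eqref{Wb} the minimum there equals $B(x)$. The matching lower bound on $\mathcal P(1)$ is Proposition~\ref{sharp}.\eop

\begin{remark}\normalfont
When $B=V$, a single increase of the rate thus achieves at least $(1-1/e)V_a$ for every $a$. This gives a guarantee for the simple strategies proposed in \cite{ABB}, even in models where the optimal ratcheting strategy is not known.
\end{remark}

\subsection{Bounded dividend rates in the Brownian model}

Let $V^{\overline c}$, $V_a^{\overline c}$ and $S^{\overline c}$ be the values when dividends must be paid at a rate of at most $\overline c$.

\begin{theorem}\label{ceiling}
If $X$ is a Brownian motion with drift $\mu>0$, then $V_a^{\overline c}\ge S^{\overline c}\ge(1-1/e)V^{\overline c}$ for all $a\in(0,1]$ and $\overline c\in(0,\infty)$. For $a=1$ no larger constant is valid for all parameters.
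\end{theorem}

\pf We use the solution of Asmussen and Taksar \cite{asmtak}. If $\overline c\le q\sigma^2/(2\mu)$, the constant rate $\overline c$ is optimal. Otherwise $V^{\overline c}$ is concave, and there are $b,\bar\theta>0$ such that $V^{\overline c}=W/W'(b)$ on $[0,b]$ and
\[
V^{\overline c}(x)=\frac{\overline c}q-\frac{e^{-\bar\theta(x-b)}}{\bar\theta}\quad(x\ge b),\qquad
J_{\overline c}(x)=\frac{\overline c}q\big(1-e^{-\bar\theta x}\big)\quad(x\ge0).
\]
So $b$ is a record level. Normalize $v=1$, which means $\overline c=q(1+1/\bar\theta)$. We have $V^{\overline c}\le B_b$ by concavity, and $V^{\overline c}\le W/W(b)$ because waiting is admissible.

Put $y_0=\bar\theta^{-1}\log(1+\bar\theta)$. Then $J_{\overline c}(y_0)=1=V^{\overline c}(b)$, so $y_0\ge b$. For $x\le y_0$, waiting for $y_0$ and then paying $\overline c$ has value at least $e^{b-y_0}W(x)/W(b)$. On $[y_0,\infty)$ the ratio $J_{\overline c}/V^{\overline c}$ is non-decreasing. Hence
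\[
S^{\overline c}\ge e^b(1+\bar\theta)^{-1/\bar\theta}\,V^{\overline c}.
\]
The function $(1+t)^{-1/t}$ is increasing and exceeds $1/e$. So we are done if $b\ge0.55$, and by \eqref{F} also if $\bar\theta\ge\theta$, with $\theta$ taken from the table.

Let $\bar\theta<\theta$. If $x\ge1/\bar\theta$, then $J_{\overline c}(x)\ge\kappa\overline c/q\ge\kappa V^{\overline c}(x)$. If $x<1/\bar\theta$, the proof of Proposition~\ref{onestep} uses $\theta'\in\{\theta,1/x\}$, so $\theta'>\bar\theta$. Its rate is at most $q(1+1/\theta')<\overline c$, and is therefore admissible.

The last claim follows from Proposition~\ref{sharp}, since $V_1^{\overline c}\le V_1$ and $V^{\overline c}\nearrow V$ as $\overline c\to\infty$.\eop

\section{Arbitrary claim size distributions}\label{bands}

For general claims the optimal unconstrained strategy can have several bands \cite{AM05}, and then $B\ne V$. We now compare $S$ directly with $V$. Set $S=V=0$ on $(-\infty,0)$. We use the dynamic programming principle (see e.g.\ \cite{AMbook}) and the following standard consequence of it.

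\begin{lemma}\label{sub}
Let $\sigma>0$ and $y,\eta>0$. On $(-\infty,y+\eta)$, let $\varphi\ge V$ be bounded and upper semicontinuous. If $\varphi$ is $C^2$ near $y$, $\varphi(y)=V(y)$ and $\varphi'(y)>1$, then $\LL\varphi(y)\ge0$.
\end{lemma}

\pf Suppose that $\LL\varphi(y)<0$, and add to $\varphi(u)$ a small multiple of $(u-y)^2/(1+(u-y)^2)$. Since $\LL\varphi$ is upper semicontinuous near $y$, there are $\varepsilon>0$ and a small interval $(y_1,y_2)\ni y$ on which $\varphi'\ge1$ and $\LL\varphi\le-q\varepsilon$, while $\varphi\ge V+\varepsilon$ on $(-\infty,y_1]\cup\{y_2\}$. For any strategy let $T$ be the exit time of the controlled surplus $U$ from $(y_1,y_2)$, where a lump sum that crosses $y_1$ is split at $y_1$. It\^o's formula gives
\[
\E\Big[\int_{[0,T]}e^{-qt}dL_t+e^{-qT}V(U_T)\Big]\le\varphi(y)-\varepsilon=V(y)-\varepsilon ,
\]
which contradicts the dynamic programming principle.\eop

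\begin{theorem}\label{half}
For every spectrally negative L\'evy process and every $q>0$, we have $S\ge V/2$.
\end{theorem}

\pf \textit{Step 1: smoothing.} The function $S$ is non-decreasing, and $S(y)\ge y$. Since waiting is allowed, $e^{-qt}S(X_t)$ is a supermartingale up to ruin. Fix $\delta>0$ and a smooth probability density $\phi$ supported in $(0,\delta)$, and put
\[
G(y)=\delta+\int S(y+s)\phi(s)\,ds .
\]
Then $G$ is smooth, $S(y)+\delta\le G(y)\le S(y+\delta)+\delta$, and $\LL G\le-q\delta$ on $[0,\infty)$.

Let $V^n$ and $\LL^n$ belong to $X+Z/n$, where $Z$ is an independent Brownian motion. The function $V^n(y)-y$ is bounded by the expected maximal increase of $X+Z/n$ up to an exponential time of rate $q$, hence by a constant $\bar w$ independent of $n$. For large $n$ we have $\LL^nG\le-q\delta/2$ on $[0,2\bar w]$. We show that then $V^n\le2G$.

This will prove the theorem. A strategy for $X$ started at $x$ can be followed for $X+Z/n$ started at $x+\delta$, until $Z/n$ reaches $-\delta$. Hence
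\[
V(x)\le\liminf_nV^n(x+\delta)\le2S(x+2\delta)+2\delta .
\]
If $W(x)>0$, use $S(x+2\delta)\le S(x)W(x+2\delta)/W(x)$ and let $\delta\to0$. If $W(x)=0$, then $V(x)=0$.

From now on $V$, $\LL$, $\sigma$ and $\chi_r$ refer to $X+Z/n$. The lower bounds of Lemma~\ref{const} for this process are also lower bounds for $S$, and so for $G$, because adding $Z/n$ only increases $\chi_r$. The function $w(y)=V(y)-y$ is continuous and non-decreasing on $[0,\infty)$, with $w(0)=0$.

\textit{Step 2: a point of contact.} Suppose that $K=\sup V/G>2$. Since $G(y)\ge y+\delta$, the supremum is attained at some $x>0$ with $x<w(x)\le\bar w$. Lemma~\ref{sub} gives $KG'(x)\le1$. Let $b$ be the smallest point with $w(b)=w(x)$, and put $v=V(b)$. Then $0<b\le x$ and $2b<v<2\bar w$. The right derivative of $w$ at $b$ is zero. This is clear if $b<x$, and follows from $V\le KG$ if $b=x$.

Let $y_\varepsilon$ maximize $w(y)-\varepsilon y$ on $[0,b]$. Then $y_\varepsilon\to b$ as $\varepsilon\downarrow0$, and a line of slope $1+\varepsilon$ touches $V$ locally from above at $y_\varepsilon$. Apply Lemma~\ref{sub} to the function that equals this line near $y_\varepsilon$ and $V$ elsewhere, and shrink the neighbourhood. We obtain
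\[
(1+\varepsilon)\mu_b-q_bV(y_\varepsilon)\ge\int_{(0,b]}\big(V(y_\varepsilon)-V(y_\varepsilon-z)-(1+\varepsilon)z\big)\,\nu(dz).
\]
For small $\varepsilon$ the integrand is non-negative, by the choice of $y_\varepsilon$ if $z\le y_\varepsilon$, and by $v>2b$ otherwise. Fatou's lemma yields
\begin{equation}
\mu_b-q_bv\ge\int_{(0,b]}\Delta(z)\,\nu(dz),\qquad\Delta(z)=w(b)-w(b-z). \label{drift2}
\end{equation}

\textit{Step 3: a good constant rate.} Put $\theta=1/v$. Take $M$ with $v<M<2ve^{-\theta b}$, which is possible since $b<v/2$, and let $\varphi(y)=(M-ve^{-\theta y})I_{y\ge0}$. The maximum $C$ of $V/\varphi$ on $[0,b]$ is attained at some $y>0$, and $C\ge v/\varphi(b)>e^{\theta b}$. Thus $C\varphi'>1$ on $(0,b]$, and $C\varphi\ge V$ also slightly to the right of $b$. Lemma~\ref{sub} gives $\LL\varphi(y)\ge0$.

Define $r>0$ by $ve^{\theta r}=M$. We have $e^{\theta y}\varphi(y)\ge M-v$, and
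\[
e^{\theta y}\big(\varphi(y)-\varphi(y-z)\big)\ge
\begin{cases}z+g_\theta(z)&\text{if }z\le r,\\ M-v&\text{if }z>r.\end{cases}
\]
Hence $0\le e^{\theta y}\LL\varphi(y)\le\mu_r-\chi_r(\theta)-q_r(M-v)$, and Lemma~\ref{const} applies with $c=q_rM$. Letting $M\uparrow2ve^{-\theta b}$, we get
\begin{equation}
G(y)\ge ve^{-b/v}\qquad\text{for all }y\ge x':=v\log2 . \label{Glow}
\end{equation}
Since $ve^{-b/v}\ge v-b=w(x)>V(x)/2>G(x)$, it follows that $x<x'$.

\textit{Step 4: waiting for $x'$.} Let $\widetilde V=V$ on $(-\infty,b]$ and $\widetilde V(y)=ve^{(y-b)/v}$ for $y>b$. For $y>b$ and $z\le b$, convexity of the exponential and monotonicity of $w$ give
\[
\widetilde V(y-z)\ge\widetilde V(y)-z\widetilde V'(y)-\Delta(z).
\]
So \eqref{drift2} implies $\LL\widetilde V\ge0$ on $(b,\infty)$. For small $\varepsilon>0$ consider
\[
u(y)=KG(y)-\widetilde V(y)-\varepsilon(y-b)^+ .
\]
We have $u\ge0$ on $(-\infty,b]$. Also $u(x')>0$ by \eqref{Glow}, because $\widetilde V(x')=2ve^{-b/v}$. But $u$ is negative at $x$ if $x>b$, and just to the right of $b$ if $x=b$. So $u$ attains a negative minimum over $(-\infty,x']$ at some $y\in(b,x')$, and there $\LL u(y)\ge0$. On the other hand $\LL u(y)\le-Kq\delta/2+\varepsilon q_bv<0$ for small $\varepsilon$, a contradiction.\eop

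\section{The price of a drawdown constraint}\label{draw}

A peak rate $C$ delays the payments, at a cost of order $1/C$. It also commits the company to the rate $aC$ in bad times, at a cost of order $aC$. Balancing the two gives the order $\sqrt a$. The next proof makes both estimates uniform in the model.

\begin{theorem}\label{sqrt}
For every spectrally negative L\'evy process, every $q>0$ and every $a\in(0,1]$, we have $V_a\ge(1-9\sqrt a)B$. Moreover $\sqrt a/10\le\mathcal P(a)\le\min\{9\sqrt a,1/e\}$.
\end{theorem}

\pf The second claim follows from the first, Theorem~\ref{main} and Proposition~\ref{sharp}. For the first, let $b=b^*$. By Theorem~\ref{main} we may assume $\sqrt a<1/(9e)$. We may also assume $x\ge b$, since otherwise we wait for $b$. If $v\le2\sqrt a\,B(x)$, then $V_a(x)\ge x\ge B(x)-v$ suffices. So let
\[
\varepsilon=\frac{\sqrt a\,B(x)}{2v}<\frac14,\qquad r=\frac\varepsilon{W(b)},\qquad C=\frac ra,\qquad T=vW(b),\qquad h=b+3rT .
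\]
Note that $rT=\varepsilon v$. Our strategy will only use the rates $r$ and $C$, so it satisfies \eqref{dd}.

\textit{Step 1: two estimates.} Since $W'\ge W'(b)$, we have $\int_0^bW\le W(b)^2/(2W'(b))=T/2$. So (iv) gives $T/2\le\E\zeta\le T$. The barrier strategy survives longest when started at $b$, so $\Pb(\zeta>nt)\le\Pb(\zeta>t)^n$ and $\E\zeta\le t/\Pb(\zeta\le t)$. Therefore
\begin{equation}
\Pb(\zeta>2T)\le\frac12,\qquad\Pb(\zeta>t)\ge1-\frac{2t}T. \label{life}
\end{equation}
By \eqref{Wb}, $rW(h)\le\varepsilon e^{3\varepsilon}<1$. In particular $rW(0)<1$, so the paths of $X_t-rt$ are not non-increasing. Comparing Laplace transforms as in \cite{KL}, its scale function $W_r$ satisfies $W_r(y)=W(y)+r\int_{[0,y]}W_r(y-t)\,dW(t)$. Hence $W\le W_r\le W/(1-rW)$ on $[0,h]$, and \eqref{Wb} gives, for $0\le y\le h$,
\begin{equation}
\frac{W_r(y)}{W_r(h)}\ge\frac{W(y)}{W(b)}\big(e^{-3\varepsilon}-\varepsilon\big)\ge(1-4\varepsilon)\frac{B(y)}v. \label{climb}
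\end{equation}

\textit{Step 2: the cost of the minimal rate.} Define an auxiliary strategy $L$ for the surplus $X_t-rt$ as follows. Pay $(x-h)^+$ at once, and then repeat two stages until ruin. First wait until the surplus reaches $h$. Then, for a period of length $2T$, pay the increments of the running maximum of $X$ in that period.

At time $s$ of such a period the surplus equals $U_s+3rT-rs$, where $U$ is the surplus under the barrier strategy started at $b$, and the dividends are those of that strategy. Let
\[
\pi=\frac1v\,\E\big[e^{-2qT}B(U_{2T});\ U\text{ is not ruined by time }2T\big].
\]
By \eqref{life}, $\pi\le1/2$. By the Markov property and \eqref{climb}, the value $A$ of $L$ started at $h$ satisfies
\[
A\ge v(1-\pi)+\pi(1-4\varepsilon)A ,
\]
so $A\ge v/(1+4\varepsilon)$. Started at $x\ge h$, the value of $L$ is $x-h+A$. Started at $x\in[b,h)$, it is at least $B(x)(1-4\varepsilon)/(1+4\varepsilon)$, and here $B(x)\le v(1+3\varepsilon)$. In both cases it is at least
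\begin{equation}
B(x)-8\varepsilon v=(1-4\sqrt a)B(x). \label{aux}
\end{equation}

Let $T_\ell$ be the time at which the cumulative dividends of $L$ first exceed $\ell$, with $T_\ell=\infty$ if this never happens, and put $p(\ell)=\E e^{-qT_\ell}$. The value of $L$ is $\int_0^\infty p(\ell)\,d\ell$. After time $0$ the auxiliary surplus never exceeds $h$. Consequently $X$ is at its running maximum whenever a payment period starts, and ruin occurs at the latest when $X$ falls more than $h$ below that maximum. So at any payment time the value still to come is at most
\[
K=(x-h)^++\frac{W(h)}{W'(h)}\le B(x)+v(e^{3\varepsilon}-1)\le(1+2.25\sqrt a)\,B(x).
\]
That is, $\int_\ell^\infty p\le Kp(\ell)$ for all $\ell\ge0$. Integrating over $\ell$ gives $\int_0^\infty\ell\,p(\ell)\,d\ell\le K^2$.

\textit{Step 3: the cost of the maximal rate.} Fix $\delta>0$. At the times $\delta,2\delta,\ldots$ credit the new dividends of $L$ to a notional account. Pay the rate $C$ while the account is positive, debiting it at rate $C-r$, and pay the rate $r$ otherwise. This rate process is right-continuous, and the true surplus is at least the auxiliary one.

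The unit $\ell$ of the dividends of $L$ leaves the account by time $T_\ell+d_\ell$, where $d_\ell=\delta+\ell/(C-r)$. Every payment of $L$ leaves an auxiliary surplus of at least $b+rT$. So if $d_\ell\le T$, there is no ruin in $[T_\ell,T_\ell+d_\ell]$ unless $X$ falls by more than $b$ within that interval. By the strong Markov property and \eqref{life}, the unit $\ell$ contributes at least $p(\ell)(1-2d_\ell/T)$ to the value. For $d_\ell>T$ this bound is trivial. Integrate over $\ell$, let $\delta\to0$, and use \eqref{aux} and $T(C-r)=\varepsilon v(1-a)/a$:
\[
V_a(x)\ge(1-4\sqrt a)B(x)-\frac{2K^2}{T(C-r)}\ge\Big(1-4\sqrt a-4\sqrt a\,\frac{(1+2.25\sqrt a)^2}{1-a}\Big)B(x).
\]
For $\sqrt a<1/(9e)$ the last fraction is below $1.2$, and the result follows.\eop

\section{Conclusions}\label{concl}

We bounded the efficiency loss of ratcheting and drawdown constraints uniformly over spectrally negative L\'evy models. Where a barrier strategy is optimal, the worst relative loss from ratcheting is exactly $1/e$, and one increase of the rate suffices for this guarantee. The worst case is approached with little noise, a high ceiling and an initial surplus of about $1.39$ times the ratio of drift to discount rate. So the small losses seen in earlier examples do not persist for all parameters. Relaxing ratcheting to a drawdown constraint reduces the worst loss at the rate $\sqrt a$, and no faster.

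Three points remain open. When band strategies are allowed for, we only know that the worst relative loss from ratcheting lies between $1/e$ and $1/2$; we expect it to be $1/e$. Ceilings on the rate have been treated only for Brownian motion. Finally, the constants in Theorem~\ref{sqrt} have not been optimized, and the exact value of $\mathcal P(a)$ for $a<1$ is not known.

\section{Appendix: Some numerical values}\label{app}

The table gives the choice of $\theta$ for $b\in[b_-,b_+]$. For fixed $\theta$, the quantities $\Lambda$, $Y$ and $H_2$ decrease in $b$, and $H_1$ increases. So \eqref{cond} only needs to be checked at $b_+$, where $\Lambda>4$ in every row. The function $F(\cdot,\theta)$ is log-concave on $[b_-,b_+]$, so \eqref{F} only needs to be checked at $b_-$ and $b_+$. The entries $Y$, $H_1$ and $H_2$ are taken at $b_+$. The values of $H_1$ are rounded up, and those of $Y$, $H_2$ and $F$ are rounded down.
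\[
\begin{array}{ccc|ccc|cc}
b_-&b_+&\theta&Y&H_1&H_2&F(b_-,\theta)&F(b_+,\theta)\\\hline
0&0.18&4&56.9&145&160&0.668&0.637\\
0.18&0.26&2.1&46.9&148&152&0.635&0.655\\
0.26&0.32&1.3&45.9&144&155&0.636&0.662\\
0.32&0.38&0.85&45.4&141&155&0.637&0.669\\
0.38&0.46&0.5&45.9&138&153&0.634&0.683\\
0.46&0.55&0.25&53.5&127&155&0.643&0.702
\end{array}
\]

\end{document}
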